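# A Levitov Formula for Fractional Quantum Hall Point Contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two chiral Luttinger liquids with parameter $0<g<1/2$, for instance the two edges of a Laughlin state, joined by a point contact and driven by a voltage bias at zero temperature. For every strength of the contact, we derive from the Schrödinger dynamics the large time limit of the cumulant generating function of the transferred charge, and we prove a large deviation principle. The limit is the one predicted by Saleur and Weiss. It interpolates between Poisson statistics of carriers of fractional charge $g$ at weak backscattering and Poisson statistics of carriers of charge $1$ at strong backscattering.

## 1 Introduction

The Landauer-Büttiker formula gives the mean current through a sample connected to electronic reservoirs. The fluctuations of this current contain more information, and in particular reveal the charge of the carriers. They are described by the full counting statistics, the distribution of the charge transferred during a long time interval. For independent electrons, its generating function is given by the formula of Levitov and Lesovik [LL]. Mathematical treatments can be found in [ABGK, BD] and in Section 3.4 of the article of Ben Sâad and Pillet [BSP], which is our starting point. They all reduce the problem to a one-particle determinant. For systems which are not quasi-free, the published rigorous results known to us require weak coupling; see [dR] and the review [BBJPP].

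The best known effect of interactions on counting statistics occurs at a point contact between two Luttinger liquids [KF1]. When these are the edges of a quantum Hall state of filling factor $g=1/3,1/5,\dots$, Kane and Fisher [KF2] predicted that the shot noise of a weak contact displays the fractional charge $g$. This was observed in [SGJE, dP]. Backscattering is a relevant perturbation, so that every contact becomes strong at low voltage.

Fendley, Ludwig and Saleur obtained the current [FLS1] and the zero temperature noise [FLS2] at all couplings, and Saleur and Weiss [SW] obtained the complete zero temperature generating function. These works combine the thermodynamic Bethe Ansatz with a kinetic description of the scattering of Bethe quasi-particles (see [Bo] for a later development). For the mean current, Bazhanov, Lukyanov and Zamolodchikov [BLZ1] gave a derivation based on real time perturbation theory. To our knowledge, the formula of Saleur and Weiss has not been proved.

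This paper has two objectives:

- To show that biasing the counting statistics by $e^{\alpha N}$, where $N$ is the number of transferred quasi-particles, amounts to replacing the coupling $\lambda$ by $\lambda e^{\alpha/2}$. We prove that the biased state is *exactly* the result of the unitary evolution with the new coupling, applied to an initial state whose energy is bounded uniformly in time. We then prove that a bounded amount of energy cannot affect the steady current. No Bethe Ansatz is used.
- To deduce an explicit Levitov formula and a large deviation principle, with no restriction on the coupling or the voltage.

The main results are Theorem 3.1 and Corollary 3.2. We work with the standard bosonized model, at zero temperature and for $g<1/2$. This range contains all the Laughlin fractions. Cumulants per unit time are understood as derivatives of the limiting generating function. We do not prove that derivatives of order two or more commute with the large time limit.

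The paper is organized as follows:

- Section 2 introduces the chiral boson and shows that its smeared vertex operators are bounded.
- Section 3 describes the model and states the results.
- Section 4 shows that all states of bounded energy carry the same steady current.
- Section 5 analyzes the biased state.
- Section 6 computes the current and completes the proofs.
- Appendix A evaluates the required Coulomb integrals.

## 2 Mathematical background

Throughout, $0<g<1/2$, $\gamma=1-g>1/2$, and $\hbar$ and the electron charge are set to $1$. Inner products are linear in their second argument. The value of the constant $C$ may change from line to line.

### 2.1 Young propagators

We shall use the following standard result of Young integration [Ly, FPM].

**Theorem 2.1.** *Let $x$ be an additive function of compact intervals with values in a unital Banach algebra, such that $\|x(I)\|\le c|I|^\gamma$. As the mesh of the partition $I_1<\dots<I_m$ of $[s,t]$ tends to zero, the sums $\sum_{j_1>\dots>j_n}x(I_{j_1})\cdots x(I_{j_n})$ converge in norm to a limit $T_n(t,s)$, and*
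$$\|T_n(t,s)\|\le \big(C_\gamma c\,(t-s)^\gamma\big)^n/(n!)^\gamma .$$
*The propagator $U=1+\sum_{n\ge1}T_n$ is the only family such that $U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$ and $\|U(t,s)-1-x([s,t])\|\le C(t-s)^{2\gamma}$ for $t-s\le1$.*

In particular $U$ is invertible. By uniqueness, it is unitary if the $x(I)$ are skew-adjoint operators.

### 2.2 Coulomb weights

Let $D(z)$ be either $z$ or $2\sinh(z/2)$. To charges $\sigma_j=\pm1$ at points $z_j\in\mathbb C$ we associate the weight
$$\mathcal E(\sigma,z)=\prod_{i<j}|D(z_i-z_j)|^{2g\sigma_i\sigma_j}.$$
If there are $n$ positive charges at points $x_i$ and $n$ negative ones at points $y_i$, Cauchy's identity gives $\mathcal E=|\det[D(x_i-y_j)^{-1}]|^{2g}$. Hence, for $1\le q<1/(2g)$,
$$\mathcal E^q\le\sum_{\pi\in S_n}\prod_{i=1}^n|D(x_i-y_{\pi(i)})|^{-2gq}.\tag{2.1}$$

Fix an even probability density $\rho\in C_0^\infty(\mathbb R)$ and set $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$. Smearing the $j$-th charge with $\rho_{\varepsilon_j}$, $0\le\varepsilon_j\le1$, replaces $\mathcal E$ by
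$$\mathcal E_\varepsilon=\exp\mathbb E\log\mathcal E\big(\sigma,(z_j+\varepsilon_ju_j)_j\big),$$
where the $u_j$ are independent with density $\rho$. Let the $z_j$ range over bounded horizontal or vertical segments, one of them being possibly fixed. By Jensen's inequality and (2.1), $\mathcal E_\varepsilon$ is bounded in $L^q$ for some $q>1$. *The smearing can therefore be removed under the integral sign.* For $D(z)=z$ the same holds for non-neutral configurations, as one sees by adding fixed distant charges.

### 2.3 The chiral boson

Let $\mathcal S$ be the set of real $f\in C_0^\infty(\mathbb R)$ whose charge $\int f$ is an integer. Put $\hat f(k)=\int e^{iks}f(s)\,ds$ and
$$L(f_1,f_2)=\iint f_1(s)\log\big(i(s-s')\big)f_2(s')\,ds\,ds',\qquad \log(it)=\log|t|+\tfrac{i\pi}2\operatorname{sign}t .$$
If $f_1$ is neutral, i.e., has charge zero, then
$$L(f_1,f_2)=-\int_0^\infty\overline{\hat f_1(k)}\,\hat f_2(k)\,\frac{dk}k.\tag{2.2}$$
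The Weyl algebra is generated by unitaries $W(f)$, $f\in\mathcal S$, such that
$$W(f_1)W(f_2)=e^{2ig\operatorname{Im}L(f_1,f_2)}W(f_1+f_2).$$
Its vacuum state $\omega$ is the Fock state on the neutral subalgebra, extended by zero (see [AMS]). Thus
$$\omega\big(W(f_1)\cdots W(f_n)\big)=\exp\Big(g\sum_jL(f_j,f_j)+2g\sum_{i<j}L(f_i,f_j)\Big)\tag{2.3}$$
if $\sum_jf_j$ is neutral, and this expectation vanishes otherwise.

We work in the GNS representation of $\omega$, with cyclic vector $\Omega$, and denote by $\mathcal D$ the span of the vectors $W(f)\Omega$. The charge $Q$ and the energy $H_0$ are the commuting self-adjoint operators defined by
$$QW(f)\Omega=\big(\textstyle\int f\big)W(f)\Omega,\qquad e^{isH_0}W(f)\Omega=W(f(\cdot-s))\Omega .$$

**Lemma 2.2.** *Let $\Phi=\sum_j\chi_j(H_0)W(f_j)\Omega$ be a finite sum, where the $\chi_j$ are constants or Schwartz functions. For $k>0$ set $b(k)\Phi=\sum_j\hat f_j(k)\chi_j(H_0+k)W(f_j)\Omega$. Then*
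$$(\Phi,H_0\Phi)=2g\int_0^\infty\|b(k)\Phi\|^2dk .$$
*In particular $b(k)$ is well defined and $H_0\ge0$.*

*Proof.* By (2.3), $(W(f_1)\Omega,e^{isH_0}W(f_2)\Omega)$ is smooth in $s$. Differentiating at $s=0$ gives
$$(W(f_1)\Omega,H_0W(f_2)\Omega)=2g\,(W(f_1)\Omega,W(f_2)\Omega)\int_0^\infty\overline{\hat f_1}\hat f_2\,dk .$$
This is the claim on the core $\mathcal D$. The general case follows by writing $\chi_j(H_0)$ as an integral of translations. ∎

### 2.4 Vertex operators

For $\sigma=\pm$ and a bounded measurable function $f$ of compact support, set
$$\Psi_{\sigma,\varepsilon}(f)=e^{-gL(\rho_\varepsilon,\rho_\varepsilon)}\int f(s)\,W\big(\sigma\rho_\varepsilon(\cdot-s)\big)\,ds .$$

**Proposition 2.3.** *As $\varepsilon\to0$, $\Psi_{\sigma,\varepsilon}(f)$ converges strongly on $\mathcal D$ to a bounded operator $\Psi_\sigma(f)=\Psi_{-\sigma}(\bar f)^*$. Moreover:*

*(i) If $f$ is supported in an interval of length $\ell$, then $\|\Psi_\sigma(f)\|\le C\ell^{1/2-g}\|f\|_2$.*

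*(ii) The matrix elements on $\mathcal D$ of the monomial $\Psi_{\sigma_1}(f_1)\cdots\Psi_{\sigma_n}(f_n)$ are obtained by inserting the point charges $\sigma_j\delta_{s_j}$ into (2.3), omitting their self-energies, and integrating against $\prod_jf_j(s_j)$.*

The proof of (i) adapts to the line an argument known for vertex operators on the circle; see [Re].

*Proof.* Let $\Phi\in\mathcal D$. By (2.3) and Section 2.2, the vectors $\Psi_{\sigma,\varepsilon}(f)\Phi$ are Cauchy. Their limits satisfy
$$\begin{aligned}\|\Psi_+(f)\Phi\|^2&=\iint\overline{f(s)}f(s')\,\big(i(s-s')\big)^{-2g}M(s,s')\,ds\,ds',\\ \|\Psi_-(\bar f)\Phi\|^2&=\iint\overline{f(s)}f(s')\,\big(i(s'-s)\big)^{-2g}M(s,s')\,ds\,ds',\end{aligned}$$
with the same smooth function $M$, and $M(s,s)=\|\Phi\|^2$. Put $f_k(s)=e^{iks}f(s)$. For $\delta>0$ we obtain
$$\int_0^\infty\frac{e^{-\delta k}}{k^{2g}}\Big(\|\Psi_+(f_k)\Phi\|^2+\|\Psi_-(\overline{f_{-k}})\Phi\|^2\Big)dk=\iint\overline{f(s)}f(s')M(s,s')\,\frac1\delta\, m\Big(\frac{s-s'}\delta\Big)ds\,ds',$$
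where
$$m(t)=2\Gamma(1-2g)\operatorname{Re}\big[(1+it)^{2g-1}(it)^{-2g}\big].$$
The function $m$ is $O(|t|^{-2g})$ at zero and $O(t^{-2})$ at infinity, hence integrable. Letting $\delta\to0$ gives
$$\int_0^\infty k^{-2g}\|\Psi_+(f_k)\Phi\|^2dk\le C\|f\|_2^2\|\Phi\|^2 .$$

We may assume that $f$ is supported in $[0,\ell]$. On this interval $\chi(s)=\ell\int_0^{1/\ell}e^{iks}dk$ satisfies $|\chi|\ge1/2$, and
$$\Psi_+(f)\Phi=\ell\int_0^{1/\ell}\Psi_+\big((f/\chi)_k\big)\Phi\,dk.$$
The Cauchy-Schwarz inequality yields (i) for $\sigma=+$. The other case follows by adjunction.

We prove (ii) by induction on $n$. For a monomial $A$ and $\Phi,\Phi'\in\mathcal D$,
$$(\Phi,\Psi_\sigma(f)A\Phi')=\lim_{\varepsilon\to0}(\Psi_{-\sigma,\varepsilon}(\bar f)\Phi,A\Phi').$$
The vector $\Psi_{-\sigma,\varepsilon}(\bar f)\Phi$ is an integral of elements of $\mathcal D$, so the induction hypothesis applies. Section 2.2 allows us to take the limit. ∎

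We write $\Psi_{\sigma_1}(s_1)\cdots\Psi_{\sigma_n}(s_n)$ for the kernel described in (ii). Let $\mathfrak A(I)$ be the unital $C^*$-algebra generated by the $\Psi_\pm(f)$ with $f$ supported in $I$. An operator $A$ has charge $\xi$ if $e^{i\theta Q}Ae^{-i\theta Q}=e^{i\theta\xi}A$, and it is neutral if $\xi=0$.

Part (ii) has two immediate consequences. First, if $A\in\mathfrak A((-\infty,s])$ has charge $\xi$ and $B\in\mathfrak A([s,\infty))$, then
$$BA=A\,e^{2\pi ig\xi Q}Be^{-2\pi ig\xi Q}.\tag{2.4}$$
Second, for real $h\in C_0^\infty(\mathbb R)$,
$$W\big(-\tfrac{h'}{4\pi g}\big)\,\Psi_\sigma(f)\,W\big(-\tfrac{h'}{4\pi g}\big)^*=\Psi_\sigma(e^{i\sigma h}f).\tag{2.5}$$

## 3 The Levitov formula

### 3.1 The model

Each of the two edges is a chiral boson, and the contact couples only to their difference. This difference is the field of Section 2.3, parametrized by its time of arrival at the contact. The operator $\Psi_-(s)$ moves one quasi-particle of electric charge $g$ from one edge to the other at time $s$, and $N=-Q$ counts these transfers. Under a voltage $V$, each transfer releases the energy $v=gV$. The decoupled dynamics is therefore
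$$\tau^s(A)=e^{isK}Ae^{-isK},\qquad K=H_0+vQ,$$
and the contact adds the term $\lambda(\Psi_+(0)+\Psi_-(0))$ to $K$. This is the boundary sine-Gordon model used in [KF1, FLS1, SW, BLZ1].

To define its propagator in the interaction picture, set $x_\sigma(I)=\Psi_\sigma(1_Ie^{i\sigma v\,\cdot})$. Then
$$\tau^u(x_\sigma(I))=x_\sigma(I+u),\qquad\|x_\sigma(I)\|\le C|I|^\gamma,$$
uniformly in $v\in\mathbb R$. For $\zeta=(\zeta_+,\zeta_-)\in\mathbb C^2$, let $U_\zeta(t,s)\in\mathfrak A([s,t])$ be the propagator which Theorem 2.1 associates with $-i(\zeta_+x_++\zeta_-x_-)$. It is entire in $\zeta$. The physical propagator $U_\lambda=U_{(\lambda,\lambda)}$ is unitary for real $\lambda$. For real $\theta$,
$$e^{i\theta N}U_\zeta e^{-i\theta N}=U_{(e^{-i\theta}\zeta_+,\,e^{i\theta}\zeta_-)} .\tag{3.1}$$

Let $O\in\mathfrak A([t,\infty))$ be a monomial of charge $\xi_0$. We apply Theorem 2.1 to the maps $A\mapsto U_\eta^{-1}AU_\zeta$, which compose in the opposite order, and reorder the factors with (2.4). This gives
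$$\begin{aligned}U_\eta(t,s)^{-1}OU_\zeta(t,s)=\sum_{n\ge0}\sum_{\sigma\in\{\pm\}^n}\int_{s<s_n<\dots<s_1<t}&\prod_{j=1}^ni\big(\eta_{\sigma_j}-\zeta_{\sigma_j}e^{2\pi ig\sigma_j\xi_{j-1}}\big)e^{iv\sigma_js_j}\\&\times\Psi_{\sigma_n}(s_n)\cdots\Psi_{\sigma_1}(s_1)\,O\;ds_1\cdots ds_n,\end{aligned}\tag{3.2}$$
where $\xi_j=\xi_0+\sigma_1+\dots+\sigma_j$. The series converges in norm, and the matrix elements of its terms on $\mathcal D$ are absolutely convergent integrals. If $\eta=\zeta$, only those paths $(\xi_j)$ contribute which do not visit $0$ before their last step. This property was emphasized in [BLZ1].

### 3.2 Full counting statistics

We prepare the system in the state $\Omega$, switch the contact on at time $0$ and measure $N$ at time $t$. Since $N\Omega=0$, the two-time measurement protocol of [BSP] yields
$$\mathbb P_t(n)=\|1_{\{N=n\}}U_\lambda(t,0)\Omega\|^2,\qquad\chi_t(\alpha)=\sum_{n\in\mathbb Z}e^{\alpha n}\,\mathbb P_t(n).$$
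Set $\kappa=2\pi\lambda/\Gamma(g)$. Let $x_+^{\pm1/2}$ denote $x^{\pm1/2}$ if $x>0$, and $0$ otherwise.

**Theorem 3.1.** *Let $0<g<1/2$, $\lambda>0$ and $v>0$.*

*(i) For all $\alpha\in\mathbb R$ the limit $e(\alpha)=\lim_{t\to\infty}t^{-1}\log\chi_t(\alpha)$ exists, and*
$$e(\alpha)=\frac1\pi\int_{\mathbb R}\left[\Big(\frac{v^2}4-e^y-\kappa^2e^{gy}\Big)_+^{1/2}-\Big(\frac{v^2}4-e^y-\kappa^2e^{\alpha+gy}\Big)_+^{1/2}\right]dy .\tag{3.3}$$

*(ii) The mean transfer rate $J(\lambda)=\lim_{t\to\infty}t^{-1}\sum_nn\,\mathbb P_t(n)$ exists, and*
$$e'(\alpha)=J(\lambda e^{\alpha/2}).\tag{3.4}$$

*(iii) The laws of $n/t$ under $\mathbb P_t$ satisfy a large deviation principle with speed $t$ and rate function $e^*(j)=\sup_\alpha(\alpha j-e(\alpha))$. This function is finite exactly on $[0,v/(2\pi g)]$.*

Relation (3.4) is the relation between the cumulants and the current predicted in [SW].

Without the contact the edges carry the electric current $v/2\pi$. The transmitted charge is thus $vt/2\pi-gn$, and its limiting generating function is
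$$\hat e(\alpha)=\frac{v\alpha}{2\pi}+e(-g\alpha).$$
The transmitted current is $I=\hat e'(0)$, the backscattered current is $I_B=gJ$, and the noise is $S=\hat e''(0)$.

**Corollary 3.2.** *The noise is given by the formula of [FLS2],*
$$S=\frac g{2(1-g)}\,(v\,\partial_vI-I).$$
*Moreover, for fixed $v>0$ and $\alpha\in\mathbb R$,*
$$\lim_{\lambda\to0}\frac{e(\alpha)}J=e^\alpha-1,\qquad\lim_{\lambda\to0}\frac S{I_B}=g,$$
$$\lim_{\lambda\to\infty}\frac{\hat e(\alpha)}I=e^\alpha-1,\qquad\lim_{\lambda\to\infty}\frac SI=1 .$$

On the scale of large deviations, a weak contact thus backscatters independent carriers of charge $g$. A strong contact transmits independent carriers of charge $1$, although the Hamiltonian only contains transfers of charge $g$.

The rest of the paper is devoted to the proofs of these results.

## 4 The steady current in states of bounded energy

In this section $\lambda$ and $v$ are real, $U=U_\lambda$, and $P_E=1_{[0,E)}(H_0)$. For $O\in\mathfrak A([0,1])$ and $s\ge0$ we set
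$$O(s)=U(0,-s)^*\,O\,U(0,-s).$$

**Proposition 4.1.** *(i) The limit $\omega^+(O)=\lim_{s\to\infty}\omega(O(s))$ exists, uniformly in $\lambda$, $v$ and $\|O\|\le1$.*

*(ii) For every $E>0$,*
$$\lim_{t\to\infty}\Big\|P_E\Big(\frac1t\int_0^t\tau^s(O(s))\,ds-\omega^+(O)\Big)P_E\Big\|=0 .$$

We need two lemmas. The first, in the spirit of [Bu], says that a state of bounded energy looks like the vacuum most of the time.

**Lemma 4.2.** *If $A$ is a neutral element of $\mathfrak A(\mathbb R)$ or a neutral Weyl operator, then*
$$\lim_{t\to\infty}\Big\|P_E\Big(\frac1t\int_0^t\tau^s(A)\,ds-\omega(A)\Big)P_E\Big\|=0 .$$

*Proof.* Let $\mathcal D_E$ be the span of the vectors $\chi(H_0)W(f)\Omega$, with $\chi$ a Schwartz function supported in $(-\infty,E]$. It is dense in $\operatorname{Ran}P_E$, and $b(k)$ vanishes on it for $k>E$.

Let $d$ be a real, neutral, compactly supported measure, so that $|\hat d(k)|\le c|k|$ for some $c$. Set
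$$B_s=-2g\int_0^\infty e^{-iks}\,\overline{\hat d(k)}\,b(k)\,\frac{dk}k .$$
This operator maps $\mathcal D_E$ into itself. Lemma 2.2, together with the Cauchy-Schwarz inequality and Plancherel's theorem, gives for $\Phi\in\mathcal D_E$
$$\|B_s\Phi\|^2\le2gc^2E^2\|\Phi\|^2,\qquad\int_{\mathbb R}\|B_s\Phi\|^2ds\le4\pi gc^2E\|\Phi\|^2.\tag{4.1}$$
By (2.2), $W(f)\Omega$ is an eigenvector of $B_s$ with eigenvalue $2gL(d(\cdot-s),f)$.

Suppose first that $d\in\mathcal S$. Then (2.3) shows that, for $\Phi,\Phi'\in\mathcal D$,
$$(\Phi,\tau^s(W(d))\Phi')=\omega(W(d))\,(e^{-B_s}\Phi,e^{B_s}\Phi').\tag{4.2}$$
The eigenvalues remain bounded when $f$ is translated. Hence (4.2) extends to $\mathcal D_E$ by integration over translations. For a unit vector $\Phi\in\mathcal D_E$, the first bound in (4.1) gives
$$|(e^{-B_s}\Phi,e^{B_s}\Phi)-1|\le C\|B_s\Phi\| .$$
By the second bound, the mean of this quantity over $s\in[0,t]$ is at most $Ct^{-1/2}$, where $C$ depends only on $g$, $c$ and $E$. This proves the claim for Weyl operators.

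By Proposition 2.3 (ii), formula (4.2) also holds for the kernel of a neutral monomial, with $d=\sum_j\sigma_j\delta_{s_j}$. The constant $c$ is uniform for bounded $s_j$, and the vacuum expectation of the kernel is locally integrable. The claim thus holds for neutral monomials. These span a dense subspace of the neutral elements of $\mathfrak A(\mathbb R)$. ∎

The operator $O(s)$ is not neutral, and it depends on the whole past. We shall replace it with a neutral operator which does not depend on $s$, by a variant of the Mermin-Wagner argument [MW].

Call a real function $h\in C_0^\infty(\mathbb R)$ admissible if it is nondecreasing on $(-\infty,0]$ and equal to $1$ on $[0,1]$. Set
$$|h|_*^2=\int_0^\infty k|\hat h(k)|^2dk,\qquad W_z=W\big(-\tfrac{zh'}{4\pi g}\big).$$
Admissible functions form a convex set. The dilates $h(\cdot/n)$ are admissible, have the same Hilbert norm $|\cdot|_*$, and tend weakly to zero. By Mazur's lemma, there are admissible functions with arbitrarily small $|h|_*$.

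Fix a Schwartz function $\varphi$ such that $\hat\varphi(0)=1$ and $\operatorname{supp}\hat\varphi\subset(-1,1)$.

**Lemma 4.3.** *Let $h$ be admissible and supported in $[-R,R]$. For $s\ge R$, the operator*
$$O_h=\int\varphi(z)\,W_z\,O(s)\,W_z^*\,dz$$
*is a neutral element of $\mathfrak A([-R,1])$ and does not depend on $s$.*

*Proof.* By linearity and continuity we may assume that $O$ is a monomial, of charge $\xi_0$.

Take first $s=R$. By (2.5) and Proposition 2.3 (i), the integrand is a norm continuous function with values in $\mathfrak A([-R,1])$. Expand $O(R)$ by (3.2), and put $s_0=0$, $s_{n+1}=-R$. Conjugation by $W_z$ multiplies the integrand of (3.2) by $e^{izX}$, where
$$X=\xi_0+\sum_{j=1}^n\sigma_jh(s_j)=\sum_{j=0}^n\xi_j\big(h(s_j)-h(s_{j+1})\big).$$
The differences $h(s_j)-h(s_{j+1})$ are nonnegative and add up to $1$. A contributing path with $\xi_n\ne0$ never visits $0$, so that all its $\xi_j$ have the same sign. For such a path $|X|\ge1$, and hence $\hat\varphi(X)=0$. It follows that $O_h$ is neutral.

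For $s>R$ we have $O(s)=U(-R,-s)^*O(R)U(-R,-s)$. The unitary $U(-R,-s)$ commutes with $W_z$ by (2.5). By (2.4), it also commutes with the neutral operator just obtained. ∎

*Proof of Proposition 4.1.* For $s\ge R$ and any unit vector $\Phi$,
$$|(\Phi,(O(s)-O_h)\Phi)|\le2\|O\|\int|\varphi(z)|\,\|(W_z-1)\Phi\|\,dz.\tag{4.3}$$
Since $\|(W_z-1)\Omega\|^2=2-2\omega(W_z)\le Cz^2|h|_*^2$, we get
$$|\omega(O(s))-\omega(O_h)|\le C\|O\|\,|h|_*,$$
with $C$ depending only on $g$ and $\varphi$. Since $|h|_*$ can be made arbitrarily small, (i) follows.

To prove (ii), apply (4.3) to $e^{-isK}\Phi$, with $\Phi$ a unit vector in $\operatorname{Ran}P_E$, and average over $s$. By Lemma 4.2, for each $z$,
$$\frac1t\int_0^t\|(W_z-1)e^{-isK}\Phi\|^2ds\longrightarrow2-2\omega(W_z),$$
uniformly in $\Phi$. By the same lemma, the mean of $(\Phi,\tau^s(O_h)\Phi)$ converges uniformly to $\omega(O_h)$. The Cauchy-Schwarz inequality in $s$ and dominated convergence in $z$ now show that the upper limit of the norm in (ii) is at most $C\|O\||h|_*$. ∎

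We apply this result to the charge transfer. Differentiating (3.1) shows that
$$\delta N(t)=U(t,0)^*NU(t,0)-N$$
belongs to $\mathfrak A([0,t])$. Moreover
$$\delta N(t+u)-\delta N(t)=U(t,0)^*\,\tau^t(\delta N(u))\,U(t,0).$$
Hence $\|\delta N(t)\|\le C(1+t)$, locally uniformly in $\lambda$. For $O=\delta N(1)$ we also have $\tau^s(O(s))=\delta N(s+1)-\delta N(s)$. Therefore $\int_0^t\tau^s(O(s))ds-\delta N(t)$ is bounded uniformly in $t$, and we obtain:

**Corollary 4.4.** *The limit $J(\lambda)$ exists and equals $\omega^+(\delta N(1))$. For every $E>0$,*
$$\lim_{t\to\infty}\big\|P_E\big(t^{-1}\delta N(t)-J(\lambda)\big)P_E\big\|=0.$$

## 5 The biased state

Fix $\lambda,v>0$ and $\alpha\in\mathbb R$. Set
$$\lambda'=\lambda e^{\alpha/2},\qquad\zeta=(\lambda e^{-\alpha/2},\lambda e^{\alpha/2}),\qquad Y(t,s)=U_{\lambda'}(t,s)^{-1}U_\zeta(t,s).$$
Analytic continuation of (3.1) gives
$$e^{\alpha N/2}U_\lambda(t,0)\Omega=U_\zeta(t,0)\Omega=U_{\lambda'}(t,0)\,Y(t,0)\Omega .\tag{5.1}$$
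In particular $\chi_t(\alpha)$ is finite. The normalized biased state is the image of
$$\phi_t=\frac{Y(t,0)\Omega}{\|Y(t,0)\Omega\|}$$
under the physical evolution with coupling $\lambda'$. The following result is the central step of the proof.

**Proposition 5.1.** *The vector $\phi_t$ belongs to the spectral subspace $\{Q\ge0\}$, and*
$$\|H_0^{1/2}\phi_t\|^2+v\,(\phi_t,Q\phi_t)\le C$$
*for all $t\ge1$. The constant is uniform for $\alpha$ in compact sets.*

*Proof.* Expand $Y(t,0)$ by (3.2), with $O=1$ and $\eta=(\lambda',\lambda')$. A step from $\xi_{j-1}=0$ to $\xi_j=-1$ carries the factor $i(\eta_--\zeta_-)=0$. Hence all contributing paths are nonnegative, which proves the first assertion. Although $K$ is unbounded below, it is nonnegative on $\{Q\ge0\}$. It remains to bound the expectation of $K$ in $\phi_t$.

Let $0<u\le1$. Since $K\Omega=0$,
$$e^{iuK}Y(t,0)\Omega=Y(t+u,u)\Omega .$$
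We compare both $Y(t+u,u)\Omega$ and $Y(t,0)\Omega$ with the vector $\psi=Y(t,u)\Omega$. As $U_{\lambda'}$ is unitary, $\|\psi\|=\|U_\zeta(t,u)\Omega\|$.

At the late end of the time interval,
$$Y(t+u,u)\Omega-\psi=U_{\lambda'}(t,u)^{-1}\big(Y(t+u,t)-1\big)U_\zeta(t,u)\Omega .$$
By Theorem 2.1, this vector has norm at most $Cu^\gamma\|\psi\|$.

At the early end,
$$Y(t,0)\Omega-\psi=\big(U_{\lambda'}(u,0)^{-1}-1\big)\psi+U_{\lambda'}(t,0)^{-1}U_\zeta(t,u)\big(U_\zeta(u,0)-1\big)\Omega .$$
The first term is again bounded by $Cu^\gamma\|\psi\|$. In the second, decompose $U_\zeta(u,0)-1=\sum_\xi A_\xi$, where $A_\xi\in\mathfrak A([0,u])$ has charge $\xi$. Formula (3.1) and Cauchy's estimate give $\|A_\xi\|\le C2^{-|\xi|}u^\gamma$. By the exchange relation (2.4),
$$\|U_\zeta(t,u)A_\xi\Omega\|=\|A_\xi\,e^{2\pi ig\xi Q}\,U_\zeta(t,u)\Omega\|\le\|A_\xi\|\,\|\psi\| .$$
Summing over $\xi$, we find $\|Y(t,0)\Omega-\psi\|\le Cu^\gamma\|\psi\|$.

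None of these constants depends on $t$. For small $u$ the last estimate implies $\|\psi\|\le2\|Y(t,0)\Omega\|$. We conclude that, for all $u>0$,
$$\|(e^{iuK}-1)\phi_t\|\le C\min(u^\gamma,1).$$
Since $2\gamma>1$, the spectral theorem yields
$$\big\||K|^{1/2}\phi_t\big\|^2=\frac1\pi\int_0^\infty\|(e^{iuK}-1)\phi_t\|^2\,\frac{du}{u^2}\le C .\qquad∎$$

**Corollary 5.2.** *For all $\alpha\in\mathbb R$,*
$$\lim_{t\to\infty}\frac1t\log\chi_t(\alpha)=\int_0^\alpha J(\lambda e^{\beta/2})\,d\beta .$$

*Proof.* Let $\delta N'(t)$ be the charge transfer for the coupling $\lambda'$. By (5.1),
$$\partial_\alpha\log\chi_t(\alpha)=\big(U_{\lambda'}(t,0)\phi_t,\,N\,U_{\lambda'}(t,0)\phi_t\big)=-(\phi_t,Q\phi_t)+(\phi_t,\delta N'(t)\phi_t).$$
By Proposition 5.1 the first term is bounded, and $\|(1-P_E)\phi_t\|^2\le C/E$. Corollary 4.4 and the bound $\|\delta N'(t)\|\le C(1+t)$ then give
$$\limsup_{t\to\infty}\big|t^{-1}\partial_\alpha\log\chi_t(\alpha)-J(\lambda')\big|\le CE^{-1/2}$$
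for every $E\ge1$. Hence $t^{-1}\partial_\alpha\log\chi_t(\alpha)$ converges to $J(\lambda e^{\alpha/2})$, boundedly on compact sets. Since $\chi_t(0)=1$, integration completes the proof. ∎

## 6 Calculation of the generating function

### 6.1 The steady current

Corollary 5.2 reduces the problem to the calculation of $J$. The result is the zero temperature current of [FLS1], in an integral form of the type found in [FS].

Consider the operator
$$O=i\,U_\lambda(1,0)^{-1}\,\partial_{\zeta_+}U_\zeta(1,0)\big|_{\zeta=(\lambda,\lambda)} .$$
Since $U_\zeta$ is unitary when $\zeta_-=\overline{\zeta_+}$, Eq. (3.1) gives $\delta N(1)=i\lambda(O-O^*)$ for real $\lambda$. Therefore
$$J=-2\lambda\operatorname{Im}a(v),\qquad a(v)=\omega^+(O).\tag{6.1}$$
Applying (3.2) on $[0,1]$ and then on $[-r,0]$, we find
$$\omega(O(r))=\bar a_r(v):=\int_0^1a_{r+u}(v)\,du,$$
where
$$a_t(v)=\sum_n\sum_\sigma\int_{-t<s_n<\dots<s_1<0}e^{iv\sum_j\sigma_js_j}\,\mathcal E(\sigma,s)\prod_{j=1}^n2\lambda\sigma_j\sin(\pi g\xi_{j-1})\;ds_1\cdots ds_n .\tag{6.2}$$
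Here $\mathcal E$ is the Coulomb weight with $D(z)=z$, including a charge $\sigma_0=+1$ at $s_0=0$. The sum runs over the paths with $\xi_0=1$, $\xi_j\ge1$ for $j<n$, and $\xi_n=0$. By (2.1), the term of order $n=2m-1$ is bounded by $C^m/(m-1)!$ for fixed $t$ and $\lambda$, so the series converges absolutely. On its domain of integration,
$$\sum_j\sigma_js_j=\sum_{j=0}^{n-1}\xi_j(s_j-s_{j+1})\ge|s_n| .\tag{6.3}$$
By (2.1) and (6.3), each integral in (6.2) converges absolutely for $t=\infty$ if $v=iw$ with $w>0$.

**Proposition 6.1.** *For $w>0$, as formal power series in $\lambda$,*
$$\lambda\,a_\infty(iw)=-\frac1{4\pi}\int_{\mathbb R}\frac{\kappa^2e^{gy}\,dy}{(e^y+\kappa^2e^{gy}+w^2/4)^{1/2}}.\tag{6.4}$$

We defer the proof to Appendix A, and pass from this formal identity to real voltages and arbitrary couplings.

Let $\lambda$ be real. By (6.3), $\bar a_r$ is the Fourier transform of a finite measure on $[0,\infty)$. It is thus bounded and continuous on $\{\operatorname{Im}v\ge0\}$, and analytic in the interior. By Proposition 4.1 (i) it converges uniformly on the real axis as $r\to\infty$. By the maximum principle it converges uniformly on the closed half-plane. Thus $a$ extends to a continuous function on this half-plane, analytic in its interior.

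Next let $\lambda$ be complex, with $|\lambda|\le\Lambda$. The identity $\bar a_r(v)=\omega(O(r))$ remains true if $U^*$ is replaced by $U^{-1}$. It gives $|\bar a_r(v)|\le Ce^{Cr}$, uniformly in real $v$. By (6.3), $\bar a_{r+1}-\bar a_r$ is the Fourier transform of a finite measure on $[r,\infty)$. The maximum principle, applied to $e^{-ivr}(\bar a_{r+1}-\bar a_r)$, yields
$$|\bar a_{r+1}(iw)-\bar a_r(iw)|\le Ce^{(C-w)r}.$$
For large $w$, the function $a(iw)$ is therefore analytic in $|\lambda|<\Lambda$, with Taylor series $a_\infty(iw)$. The right hand side of (6.4) is also analytic in this disk when $w$ is large.

Consequently, for each real $\lambda$, $\lambda a(iw)$ equals the right hand side of (6.4) for all large $w$. Analytic continuation gives
$$\lambda\,a(v)=-\frac1{4\pi}\int_{\mathbb R}\frac{\kappa^2e^{gy}\,dy}{(e^y+\kappa^2e^{gy}-v^2/4)^{1/2}},\qquad\operatorname{Im}v>0,$$
with the principal square root. Let $v$ tend to the positive axis with $\operatorname{Re}v^2$ fixed. Dominated convergence and (6.1) yield
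$$J(\lambda)=\frac1{2\pi}\int_{\mathbb R}\kappa^2e^{gy}\Big(\frac{v^2}4-e^y-\kappa^2e^{gy}\Big)_+^{-1/2}dy.\tag{6.5}$$

### 6.2 Proof of Theorem 3.1 and Corollary 3.2

Inserting (6.5) into Corollary 5.2 and integrating over $\beta$ gives (3.3).

To analyze this function, change variables in (6.5) to $r=4(e^y+\kappa^2e^{gy})/v^2$, and put $x=\kappa^2e^{(g-1)y}$. Then $x=x(r)$ is the unique positive solution of
$$x(1+x)^{g-1}=\kappa^2(rv^2/4)^{g-1},\tag{6.6}$$
and
$$J=\frac v{4\pi}\int_0^1\frac x{1+gx}\frac{dr}{\sqrt{1-r}},\qquad \frac v{2\pi}-gJ=\frac v{4\pi}\int_0^1\frac1{1+gx}\frac{dr}{\sqrt{1-r}}.\tag{6.7}$$
Write $\partial=\kappa^2\,\partial/\partial\kappa^2$. By (6.6), $\partial x=x(1+x)/(1+gx)$. All the $\partial$-derivatives of $x/(1+gx)$ are therefore bounded, so $J$ is smooth in $\lambda>0$. This proves (3.4) and shows that the second expression in (6.7) is $I$. Furthermore,
$$S=g^2\,\partial J=-g\,\partial I=\frac{g^2v}{4\pi}\int_0^1\frac{x(1+x)}{(1+gx)^3}\frac{dr}{\sqrt{1-r}}>0.\tag{6.8}$$
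Since $I/v$ is a function of $\kappa^2v^{2g-2}$, we have $v\partial_vI-I=(2g-2)\,\partial I$. Together with (6.8), this is the noise formula.

As $\lambda\to0$, Eq. (6.6) gives $x\sim\kappa^2(rv^2/4)^{g-1}$, and $x/(1+x)$ is bounded by the same expression. By dominated convergence,
$$J\sim\frac{2\pi\lambda^2v^{2g-1}}{\Gamma(2g)},\qquad S\sim g^2J .$$
As $\lambda\to\infty$, it gives $x^{-1}\sim\kappa^{-2/g}(rv^2/4)^{1/g-1}$, and $x^{-1}$ is bounded by the same expression. Hence
$$I\sim\frac{B(1/g,1/2)}{\pi gv}\Big(\frac v{2\kappa}\Big)^{2/g},\qquad S\sim I,$$
where $B$ is the Beta function. Since $e'(\alpha)=J(\lambda e^{\alpha/2})$ and $\hat e'(\alpha)=I(\lambda e^{-g\alpha/2})$, these two power laws imply the two Poisson limits.

Finally, $e$ is finite and differentiable on $\mathbb R$, so the Gärtner-Ellis theorem [DZ, Theorem 2.3.6] gives the large deviation principle. The derivative $e'$ increases from $0$ to $v/(2\pi g)$ and approaches both limits exponentially fast. It follows that $e^*$ is finite exactly on $[0,v/(2\pi g)]$. ∎

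## A Proof of Proposition 6.1

On both sides of (6.4), the coefficient of $\lambda^{2m}$ is homogeneous of degree $1-2m\gamma$ in $w$. We may therefore take $w=1$. All series in this appendix are formal, and all limits are taken coefficient by coefficient.

For a positive integer $p$, let $A_p(\lambda)$ be the series (6.2) with $t=\infty$, $v=ip$ and $D(z)=2\sinh(z/2)$. Rescale the $s_j$ by $1/p$. By (2.1), (6.3) and the inequality $|2\sinh(s/2)|\ge|s|$, dominated convergence applies and gives
$$a_\infty(i)=\lim_{p\to\infty}p^{-g}A_p(\lambda p^\gamma).\tag{A.1}$$

We compute $A_p$ in three steps. The first adapts the contour argument of [BLZ1]. The second is the calculation of Fendley, Lesage and Saleur [FLeS1, FLeS2]. The differential equation in the third comes from the ODE/IM correspondence [DT, BLZ2].

### A.1 Reduction to a Coulomb gas on the circle

Set
$$Z_p(\lambda)=\sum_{n\ge0}\frac{\lambda^{2n}}{(n!)^2}\int_{[0,2\pi]^{2n}}e^{-ip\sum_j\sigma_j\theta_j}\prod_{i<j}\Big|2\sin\frac{\theta_i-\theta_j}2\Big|^{2g\sigma_i\sigma_j}d\theta,$$
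where the first $n$ charges are positive and the others negative.

**Lemma A.1.** $A_p=-(4\pi)^{-1}\partial_\lambda\log Z_p$.

*Proof.* The function $\mathcal L(z)=\log(2\sin(iz/2))$ is analytic in the strip $-2\pi<\operatorname{Im}z<0$, and $\mathcal L(-z-2\pi i)=\mathcal L(z)$. Its boundary value at real $t$ is $\log|2\sinh(t/2)|+\frac{i\pi}2\operatorname{sign}t$. Let $\mathcal L_\varepsilon$ be its convolution with $\rho_\varepsilon*\rho_\varepsilon$ in the real direction. This function is smooth on the closed strip.

For $0\le\operatorname{Im}z_1\le\dots\le\operatorname{Im}z_n\le2\pi$, define on words in noncommuting symbols $V_\pm(z)$
$$\langle V_{\sigma_1}(z_1)\cdots V_{\sigma_n}(z_n)\rangle=\delta_{0,\sum_j\sigma_j}\exp\Big(-p\sum_j\sigma_jz_j+2g\sum_{i<j}\sigma_i\sigma_j\mathcal L_\varepsilon(z_i-z_j)\Big).$$
Since $p$ is an integer, $\langle A\,V_\sigma(u+2\pi i)\rangle=\langle V_\sigma(u)A\rangle$ for real $u$. Put $H=\lambda(V_++V_-)$. For a word $A$ with real arguments, let
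$$G_u(A)=\sum_m(-1)^m\int_{0<\theta_1<\dots<\theta_m<2\pi}\langle A\,H(u+i\theta_1)\cdots H(u+i\theta_m)\rangle\,d\theta .$$
On the integrand, $\partial_u$ acts as $-i\sum_j\partial_{\theta_j}$. Only the faces $\theta_1=0$ and $\theta_m=2\pi$ of the simplex contribute, and we get
$$\partial_uG_u(A)=G_u(i[H(u),A]).$$
By iteration, for every $t>0$,
$$G_0(V_+(0))=\sum_n\int_{-t<s_n<\dots<s_1<0}G_{-t}\big(i[H(s_n),\cdots i[H(s_1),V_+(0)]\cdots]\big)\,ds.\tag{A.2}$$

Let $\varepsilon\to0$, using Section 2.2. By rotation invariance, the left hand side becomes $-(4\pi)^{-1}\partial_\lambda Z_p$. On the right, the commutators produce the factors $2\lambda\sigma_j\sin(\pi g\xi_{j-1})$ of (6.2). Thus $\xi_j\ge1$ for $j<n$ and $\xi_n\ge0$, and the vertical segment carries the charge $-\xi_n$.

Now let $t\to\infty$. By (2.1), the integrals of the Coulomb weights grow at most polynomially in $t$. The modulus of $\exp(-p\sum_j\sigma_jz_j)$ is at most $e^{-pt}$ if $\xi_n\ge1$, and at most $e^{-p|s_n|}$ if $\xi_n=0$. We may therefore keep only the configurations with $\xi_n=0$ and $s_n>-t/2$.

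For these configurations the real and the vertical charges are separately neutral. Since $\mathcal L(z)=z/2+i\pi/2+O(e^{-\operatorname{Re}z})$ as $\operatorname{Re}z\to\infty$, the factor coupling the two groups tends uniformly to $1$. Hence the right hand side of (A.2) tends to $A_pZ_p$. ∎

### A.2 Expansion in Jack polynomials

Let $c(x)=\Gamma(x+g)/\Gamma(x+1)$. This function is decreasing on $[0,\infty)$, and $c(x)\sim x^{g-1}$ at infinity.

We use the following facts from [Ma, Chapter VI, §10]. The Jack polynomials $P_\nu$ in $n$ variables with parameter $1/g$ are orthogonal on the torus for the measure $\frac1{n!}\prod_{i<j}|z_i-z_j|^{2g}dz$, where $dz$ is the normalized Haar measure. They satisfy $(z_1\cdots z_n)^pP_\nu=P_{\nu+(p,\dots,p)}$ and
$$\prod_{i,j}(1-z_iw_j)^{-g}=\sum_\nu b_\nu P_\nu(z)P_\nu(w),\qquad b_\nu\|P_\nu\|^2=\Gamma(g)^{-n}\prod_{i=1}^nc\big(\nu_i+g(n-i)\big).$$

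In $Z_p$, replace the interaction $\prod_{i,j}|1-z_i\bar w_j|^{-2g}$ between opposite charges by $\prod_{i,j}|1-rz_i\bar w_j|^{-2g}$, with $r<1$. Expand its holomorphic and antiholomorphic factors, and use orthogonality. The limit $r\uparrow1$ is justified by the inequality $|1-rz|\ge r^{1/2}|1-z|$ for $|z|=1$, and by monotone convergence. The result is
$$Z_p(\lambda)=\sum_{n\ge0}\kappa^{2n}\sum_{0\le l_1\le\dots\le l_n}\ \prod_{j=1}^nc(x_j)\,c(x_j+p),\qquad x_j=l_j+(j-1)g,\tag{A.3}$$
where the $l_j$ are integers.

### A.3 The limit of large $p$

Let $q(y)=e^y+1/4$ and $\psi_0(y)=2K_p(2pe^{y/2})$, where $K_p$ is the modified Bessel function. The function $\psi_0$ is positive and decreasing, and solves $\psi_0''=p^2q\psi_0$. For $x>0$,
$$\int_{\mathbb R} e^{(x+p/2)y}\psi_0(y)\,dy=p^{-2x-p}\,\Gamma(x)\Gamma(x+p).\tag{A.4}$$
The positive function $m_0=-\psi_0'/(p\psi_0)$ solves $m_0'=p(m_0^2-q)$ on $\mathbb R$. It follows that
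$$\sqrt q\le m_0\le\sqrt q+\frac1{2p}.\tag{A.5}$$
Indeed, if the first inequality failed at some point, $m_0$ would later become negative. If the second failed, $u=m_0-\sqrt q$ would from then on satisfy $u'\ge pu^2$, and would blow up.

Set $r_1=e^{gy}$, and define recursively
$$m_n(y)=p\int_y^\infty\exp\Big(-2p\int_y^{y'}m_0\Big)\,r_n(y')\,dy',\qquad r_n=-\sum_{0<j<n}m_jm_{n-j}\quad(n\ge2).$$
The series $m=m_0+\sum_{n\ge1}\kappa^{2n}m_n$ then solves $m^2-m'/p=q+\kappa^2e^{gy}$. By (A.5) and induction,
$$|r_n|\le C_ne^{gy},\qquad|m_n|\le C_ne^{gy}q^{-1/2},$$
uniformly in $p$. The last function is integrable because $0<g<1/2$. By a second induction, the $m_n$ converge locally uniformly as $p\to\infty$, and $m_n-r_n/(2\sqrt q)\to0$. Therefore
$$\lim_{p\to\infty}\int_{\mathbb R}(m-m_0)\,dy=\int_{\mathbb R}\Big(\sqrt{q+\kappa^2e^{gy}}-\sqrt q\Big)dy.\tag{A.6}$$

**Lemma A.2.** $\log Z_p(\lambda p^\gamma)=p\int_{\mathbb R}(m-m_0)\,dy$.

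*Proof.* The series $\psi=\psi_0\exp\big(p\int_y^\infty(m-m_0)\big)$ solves
$$\psi''=p^2(q+\kappa^2e^{gy})\psi .$$
The coefficients of $\psi/\psi_0$ are bounded and have bounded derivatives. For $x>0$, let $F(x)$ be the mean of $\psi/\psi_0$ for the probability measure proportional to $e^{(x+p/2)y}\psi_0\,dy$. This measure escapes to $+\infty$ as $x\to\infty$, and to $-\infty$ as $x\downarrow0$. Hence
$$F(\infty)=1,\qquad F(0+)=\exp\Big(p\int_{\mathbb R}(m-m_0)\,dy\Big).$$

Multiply the differential equation by $e^{(x+p/2)y}$ and integrate by parts twice. By (A.4), with $\mu=\kappa^2p^{2\gamma}$,
$$F(x)=F(x+1)+\mu\,c(x)c(x+p)F(x+g).$$
Summing this relation gives
$$F(x)=1+\mu\sum_{l\ge0}c(x+l)\,c(x+l+p)\,F(x+l+g).$$
Iterating and letting $x\downarrow0$, we obtain the series (A.3) with $\kappa^2$ replaced by $\mu$. ∎

Combining (A.1), Lemmas A.1 and A.2, and (A.6), we find
$$a_\infty(i)=-\frac1{4\pi}\,\partial_\lambda\int_{\mathbb R}\Big(\sqrt{q+\kappa^2e^{gy}}-\sqrt q\Big)dy .$$
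Since $\lambda\partial_\lambda\kappa^2=2\kappa^2$, this is (6.4) for $w=1$. ∎
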